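\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Color restriction for operads of Swiss cheese type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
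\newcommand{\sT}{\mathsf T}
\newcommand{\TT}{\mathrm T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Ebar}{\overline{\mathrm{Emb}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\hofiber}{hofiber}
\DeclareMathOperator*{\tfiber}{tfiber}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\sloppy

\begin{abstract}
Turchin proved that derived maps from the Swiss cheese operad $\SC_m$ to an operad satisfying three conditions are determined by their restriction to $\E_{m-1}$. We identify the fibers of this restriction for every reduced target, and we allow a much larger class of sources, including operads with corners and with strata of higher codimension. We also prove Turchin's conjectured delooping of the Goodwillie--Weiss tower of disc concordance embeddings, at every stage and in every codimension.
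\end{abstract}

\maketitle

\section{Introduction}

The Goodwillie--Weiss calculus \cite{GW,W} approximates a space of embeddings by a tower whose $k$th stage $\TT_k$ is built from configurations of at most $k$ points. For discs fixed along the boundary, and modulo immersions, the stages are iterated loop spaces:
\begin{equation}\label{eq:known}
\TT_k\Ebar_\partial(D^m,D^n)\simeq\Omega^{m+1}\TT_k\Op^h(\E_m,\E_n).
\end{equation}
Here $\TT_k\Op^h$ is the derived mapping space of $k$-truncated operads, and $\TT_\infty\Op^h=\Op^h$. See \cite{DH,T0} for $m=1$, \cite{BW2,DT,W1} for all $m$, and \cite{KK} for an approach through centralizers.

If one half of the boundary is allowed to move in $\partial D^n$, one obtains the space $\Ebar_{\partial_+}(D^m,D^n)$ of concordance embeddings. Turchin \cite{T} proposed to study it through the color restrictions
\begin{equation}\label{eq:zigzag}
\TT_k\Op^h(\E_{m-1},\E_{n-1})\xleftarrow{\,L_k\,}\TT_k\Op^h(\SC_m,\SC_n)\xrightarrow{\,R_k\,}\TT_k\Op^h(\E_m,\E_n).
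\end{equation}
His main theorem says that $L_k$ is an equivalence, and that it remains one when $\SC_n$ is replaced by any \emph{appropriate} reduced two-colored operad $\cP$. Write $\cP(i,j)_r$ for the space of operations with $i$ inputs of color 1, $j$ inputs of color 2 and output color $r$. Being appropriate means:
\begin{enumerate}
\item[(a)] $\cP(0,1)_1\simeq *$;
\item[(b)] forgetting inputs gives equivalences $\cP(i,j)_1\to\cP(i,0)_1\times\cP(0,j)_1$;
\item[(c)] composition with any $x\in\cP(0,1)_1$ gives equivalences $\cP(0,j)_2\to\cP(0,j)_1$.
\end{enumerate}
The only examples given in \cite{T} are the Swiss cheese operads and their localizations. It is observed there that many operads of stratified embeddings satisfy (b) but are not covered by the theorem. Concerning the other map in \eqref{eq:zigzag}, Turchin conjectured that
\begin{equation}\label{eq:conj}
\TT_k\Ebar_{\partial_+}(D^m,D^n)\simeq\Omega^m\hofiber(R_k),\qquad 1\le k\le\infty,
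\end{equation}
and that the zigzag deloops the graphing map.

We remove all three conditions on the target by computing the fibers of the restriction. The source may be any relative operad satisfying (b), provided that either its first part is a little discs operad or the target also satisfies (b). We then prove both conjectures.

\subsection{Main theorems}

\begin{mainthm}\label{A}
Let $\cS$ be a split relative operad and $\cP$ a reduced operad with the same colors. Assume that $\cP$ is split, or that $\cS_1\simeq\E_d$ for some $d\ge0$. Then the homotopy fiber of
\[
\Op^h(\cS,\cP)\to\Op^h(\cS_1,\cP_1)\times\Op^h(\cS_2,\cP_2)
\]
over $(f,g)$ is the derived space of bimodule maps
\[
\Bimod^h_{\cS_1\otimes\E_1,\,\cS_2}(M_\cS,\,g^*Z_f).
\]
In the first case $Z_f=f^*M_\cP$. In the second case $Z_f$ is the reduced Hochschild bimodule of $f$. The same holds for $\TT_k\Op^h$, $k\ge1$, with $\cP$ replaced by its coskeleton $\cP^{(k)}$, which is split whenever $\cP$ is.
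\end{mainthm}

Our operads are symmetric and topological, with finitely many colors. \emph{Reduced} means that every space of arity zero is a point, and $\otimes$ is the derived Boardman--Vogt tensor product. In Theorem~\ref{A} the colors are divided into a first and a second kind, which span the full suboperads $\cP_1$ and $\cP_2$.

\begin{definition}
Let $I$ and $J$ range over finite families of colors of the first and the second kind, respectively. A reduced operad $\cP$ is \emph{split} if the maps $\cP(I,J;c)\to\cP(I;c)\times\cP(J;c)$ are equivalences for all $c$ of the first kind. It is \emph{relative} if $\cP(I,J;c)$ is empty whenever $I\neq\emptyset$ and $c$ is of the second kind.
\end{definition}

The spaces $\cP(J;c)$, with $c$ of the first kind, form a $\cP_1$-$\cP_2$-bimodule $M_\cP$. We show that for split $\cP$ the left action extends canonically to $\cP_1\otimes\E_1$.

For arbitrary $\cP$, a map $f\colon\E_d\to\cP_1$ makes the right $\cP$-module $a=\cP(-;c)$ an $\E_d$-algebra. Let $y(J)$ be the right module represented by $J$, and let $\mathrm{HH}(J)$ be the space of maps of $\E_d$-$a$-modules $a\otimes y(J)\to a$. The \emph{reduced Hochschild bimodule} has components
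\begin{equation}\label{eq:HH}
Z_f(J)=\hofiber_{\mathrm{id}}\bigl(\mathrm{HH}(J)\to\mathrm{HH}(\emptyset)\bigr).
\end{equation}

Let $\E_{p,q}$ be the operad of little cubes in $X_{p,q}=\R^p\times[0,\infty)^q$. Its colors are the subsets of $\{1,\dots,q\}$. One has $\E_{p,0}=\E_p$ and $\E_{m-1,1}=\SC_m$.

\begin{maincor}\label{B}
\textup{(i)} Let $m\ge1$ and let $\cP$ be any reduced two-colored operad. The homotopy fiber of $\Op^h(\SC_m,\cP)\to\Op^h(\E_{m-1},\cP_1)$ over $f$ is the space of pairs consisting of an operad map $g\colon\E_m\to\cP_2$ and an $\E_m$-bimodule map $\E_m\to g^*Z_f$. If every $x\in Z_f(1)$ induces equivalences $\cP_2(j)\to Z_f(j)$ for all $j$, this fiber is $Z_f(1)$. The truncated statement is obtained by using $\cP^{(k)}$.

\textup{(ii)} For all $p,p',q\ge0$ and $1\le k\le\infty$, restriction to the color $\{1,\dots,q\}$ is an equivalence
\[
\TT_k\Op^h(\E_{p,q},\E_{p',q})\xrightarrow{\,\simeq\,}\TT_k\Op^h(\E_p,\E_{p'}).
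\]
\end{maincor}

\begin{remark}
Under (b) and (c), all the fibers in (i) are $\cP(0,1)_1$, for every $k$. Adding (a) gives Turchin's theorem. For the framed Swiss cheese operad in dimension $n$, the fibers are $O(n)$.

Condition (c) is printed in \cite{T} for $j\ge2$, but the case $j=1$ is used there and is needed. Indeed, adjoining a new isolated identity to $\SC_n(0,1)_2$ preserves the printed conditions. The resulting operad receives no map from $\SC_m$, since the new identity is not obtained by forgetting an input of a binary operation.
\end{remark}

\begin{remark}
The reduced versions of Idrissi's operads $\mathcal{CD}_{l,m}$ \cite{I}, attached to $\R^l\subset\R^m$, are split and relative. So the fibers of
\[
\Op^h(\mathcal{CD}_{l,m},\mathcal{CD}_{l',n})\to\Op^h(\E_l,\E_{l'})\times\Op^h(\E_m,\E_n)
\]
are spaces of $\E_{l+1}$-$\E_m$-bimodule maps from the configuration spaces of $\R^m\setminus\R^l$ to those of $\R^n\setminus\R^{l'}$.
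\end{remark}

We turn to the other restriction. For $K\subset\{1,\dots,q\}$, let $\E^K_{p,q}\cong\E_{p+|K|,q-|K|}$ be the full suboperad on the colors disjoint from $K$. Let $\Ebar_{\mathrm c}(X_{p,q},X_{p',q})$ be the space, modulo immersions, of neat embeddings that are standard outside a compact set.

\begin{mainthm}\label{C}
For $0\le p\le p'$, $q\ge0$ and $1\le k\le\infty$ there are equivalences, compatible as $k$ varies,
\[
\TT_k\Ebar_{\mathrm c}(X_{p,q},X_{p',q})\simeq\Omega^{p+1}\tfiber_{K\subset\{1,\dots,q\}}\TT_k\Op^h(\E^K_{p,q},\E^K_{p',q}).
\]
In particular, \eqref{eq:conj} holds for all $1\le m\le n$.
\end{mainthm}

Here $\tfiber$ is the total homotopy fiber at the standard inclusions. By Corollary~\ref{B}, the vertices of the cube are the spaces $\TT_k\Op^h(\E_{p+|K|},\E_{p'+|K|})$. The case $q=0$ is \eqref{eq:known}. The case $q=1$ is \eqref{eq:conj}, because removing the fixed half of the boundary from a disc leaves a half-space. It includes the pseudoisotopy case $m=n$.

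\begin{mainthm}\label{D}
For $1\le m\le n$ and $1\le k\le\infty$, the sequence
\[
\TT_k\Ebar_\partial(D^m,D^n)\to\TT_k\Ebar_{\partial_+}(D^m,D^n)\to\TT_k\Ebar_\partial(D^{m-1},D^{n-1})
\]
is a fiber sequence, equivalent to the $m$-fold looping of
\[
\Omega\TT_k\Op^h(\E_m,\E_n)\to\hofiber(R_k)\to\TT_k\Op^h(\E_{m-1},\E_{n-1}).
\]
Its connecting map, the graphing map, is thus equivalent to $\Omega^{m+1}(R_kL_k^{-1})$. Moreover, $R_\infty L_\infty^{-1}\simeq-\otimes\E_1$. If $n-m\ge3$, the tower converges and
\[
\Ebar_{\partial_+}(D^m,D^n)\simeq\Omega^m\hofiber(R_\infty).
\]
\end{mainthm}

The equivalence on the left terms is the one induced on fibers. We do not compare it with the other constructions of \eqref{eq:known}.

\begin{remark}[Earlier work]
The description of Swiss cheese actions by centers is Kontsevich's conjecture, proved by Thomas \cite{Th}. Versions for $\R^l\subset\R^m$ and for cones appear in \cite{AFT,KSW}, and we use Lurie's theory of centers \cite{HA}. What Theorem~\ref{A} adds is that splitness alone gives such a description of the source, and also computes the center in the target.

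An algebraic, one-dimensional precursor of Theorem~\ref{C} is due to Ducoulombier \cite{Du}. Our proof treats the origin as an extra stratum. This is suggested by Ginot's description of $\E_n$-modules \cite{Gi} and by the Alexander trick of \cite{BW2}. The formula $R_\infty L_\infty^{-1}\simeq-\otimes\E_1$ is a formal consequence of \cite{T} and the additivity theorem of Carmona and \v Svraka \cite{CS}.
\end{remark}

\section{Preliminaries}

\subsection{Little cubes with corners}

Let $y_1,\dots,y_q$ be the last $q$ coordinates of $X=X_{p,q}$. For a color $c$, the stratum $X^c$ is the set where $y_i=0$ exactly for $i\in c$. Let $\square_c$ be the cube with sides $[0,1)$ in the directions $y_i$, $i\in c$, and $(-1,1)$ in the others. Then $\E_{p,q}(c_1,\dots,c_r;c)$ is the space of open embeddings $\coprod_i\square_{c_i}\to\square_c$ that are increasing and affine in each coordinate.

Evaluation at the origins is an equivalence from this space to the space of configurations in $\square_c$ whose $i$th point lies in the stratum $c_i$. Hence $\E_{p,q}$ is split and relative if the colors of the first kind are those containing $q$. Multiplying by $(-1,1)^{p'-p}$ gives the standard map $\E_{p,q}\to\E_{p',q}$.

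The product of cubes induces equivalences
\begin{equation}\label{eq:add}
\E_{p,q}\otimes\E_{r,t}\simeq\E_{p+r,q+t}.
\end{equation}
This is \cite[Theorem 5.1.2.2]{HA} for $q=t=0$ and \cite[Theorem 3.1]{CS} in general. The general case is used only for Corollary~\ref{B}(ii) and for the formula for $R_\infty L_\infty^{-1}$.

\subsection{Homotopy setting}

Mapping spaces of operads preserve colors. As in \cite[Section 2.2]{T}, they can be derived in either the Reedy or the projective model structure \cite{F,FTW}. In terms of $\infty$-operads, $\Op^h(\cS,\cP)$ is the space of $\cS$-algebra structures on the given family of colors of $\cP$; compare \cite[Section 2.3]{HKK}. In particular, if $\cP(c;c)\simeq*$ for all $c$, then
\begin{equation}\label{eq:loops}
\Omega_\eta\Op^h(\cS,\cP)\simeq\End_\cS(\eta),
\end{equation}
the endomorphism space of $\eta$ in the $\infty$-category $\Alg_\cS(\cP)$.

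Truncation of reduced operads has a right adjoint. For Reedy fibrant $\cP$, it gives the \emph{coskeleton}
\[
\cP^{(k)}(A;c)=\lim_{A'\subset A,\ |A'|\le k}\cP(A';c),\qquad
\TT_k\Op^h(\cS,\cP)\simeq\Op^h(\cS,\cP^{(k)}).
\]
The limit is taken along the maps forgetting inputs, and it is a homotopy limit. See \cite{DL} for the $\infty$-categorical version. We put $\cP^{(\infty)}=\cP$.

If composition with a unary operation is an equivalence on all subfamilies of $A$, it is one on $\cP^{(k)}(A;-)$. So (c) passes to coskeleta, as does (a). Splitness passes as well. Indeed, the projection $(I',J')\mapsto I'$ from the poset $\{|I'|+|J'|\le k\}$ to the poset $\{|I'|\le k\}$ does not change homotopy limits, because each of its comma posets has an extremal element $(I',\emptyset)$. The same is true of the other projection.

We use three general facts.

\emph{Ends.} The twisted arrow category $\Tw(\cC)$ has the morphisms of $\cC$ as objects, and arrows $\alpha\to\gamma\alpha\beta$. One has $\Nat(A,B)\simeq\holim_{\alpha\colon u\to v}\Map(Au,Bv)$ \cite[Proposition 5.1]{GHN}. Algebras form a full subcategory of the functors $\cO^\otimes\to\cP^\otimes$ over finite pointed sets. Therefore
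\begin{equation}\label{eq:end}
\Map_\cO(A,B)\simeq\holim_{(\alpha\colon(u_i)\to(v_j))\in\Tw(\cO^\otimes)}\ \prod_j\cP\bigl((Au_i)_{\alpha(i)=j};Bv_j\bigr).
\end{equation}

\emph{The Seifert--van Kampen theorem} \cite[Theorem A.3.1]{HA}. Let $Y_s$ be a diagram of open subsets of $Y$. If the category $\{s:z\in Y_s\}$ is weakly contractible for every $z\in Y$, then $\hocolim_sY_s\simeq Y$.

\emph{The localization criterion.} Let $\lambda\colon\cC\to\cC'$ be a functor. Suppose that for every chain $[r]\to\cC'$ the $\infty$-category of its lifts to $\cC$ is weakly contractible. Then $\lambda$ is a localization. This is Hinich's key lemma \cite[Section 1.3]{H}; for $\infty$-categories it follows from \cite[Theorem 3.8]{MG}. Restriction along a localization is fully faithful on functor categories, and so it does not change homotopy limits.

\subsection{Right modules and centers}

Let $\cR_\cP$ be the $\infty$-category of right $\cP$-modules. These are the presheaves on the monoidal envelope of $\cP$, with Day convolution. The Yoneda map $y\colon\cP\to\cR_\cP$ is a fully faithful map of $\infty$-operads. If $\cC$ is presentably symmetric monoidal, $\cP$-algebras $B$ in $\cC$ correspond to colimit-preserving symmetric monoidal functors $B_!\colon\cR_\cP\to\cC$.

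A map $g$ of operads gives an adjunction $g_!\dashv g^*$ with $g_!$ symmetric monoidal, and this adjunction lifts to algebras. An $(\cO\otimes\E_1)$-$\cQ$-bimodule is an associative algebra in $\Alg_\cO(\cR_\cQ)$. We write $\cR^\red_\cP$ for the category of modules $N$ with $N(\emptyset)\simeq*$. For reduced $\cP$ its monoidal unit is initial. For reduced $\cO$ the same holds in every category of $\cO$-algebras.

Suppose that a monoidal $\infty$-category $\cA$ with initial unit acts on an $\infty$-category containing an object $a$. Suppose also that the functor
\begin{equation}\label{eq:center}
N\mapsto\hofiber_{\mathrm{id}}\bigl(\Map(N\otimes a,a)\to\Map(a,a)\bigr)
\end{equation}
on $\cA$ is representable. The representing object $Z$ is then an associative algebra acting on $a$, called the \emph{center} of $a$. For every associative algebra $R$ in $\cA$, the space of $R$-module structures on $a$ is the space of algebra maps $R\to Z$. See \cite[Proposition 5.3.1.8 and Corollary 4.7.1.42]{HA}.

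\section{Proof of Theorem~\ref{A}}

Let $\cO$ be a reduced operad with a map $f\colon\cO\to\cP_1$, and let $a\in\Alg_\cO(\cR_\cP)$ be the corresponding algebra. Write $\iota\colon\cP_2\to\cP$ for the inclusion. The category $\cA=\Alg_\cO(\cR^\red_{\cP_2})$ acts on $\Alg_\cO(\cR_\cP)$ through $\iota_!$. We denote by $Z_f$ the center of $a$ for this action.

\begin{lemma}\label{l:center}
\textup{(1)} If $\cP$ is split, $Z_f$ exists and its underlying $\cO$-algebra is $\iota^*a$. For an action of $R$ on $a$, the induced map $R\to Z_f$ is adjoint to $\iota_!R\to\iota_!R\otimes a\to a$.

\textup{(2)} If $\cO=\E_d$, then $Z_f$ exists and is given by \eqref{eq:HH}.
\end{lemma}

\begin{proof}
(1) For $N\in\cR^\red_{\cP_2}$, and for $I$ and $c$ of the first kind, consider the restriction map
\[
\Map(\iota_!N\otimes y(I),y(c))\to\Map(\iota_!N,y(c))\times\Map(y(I),y(c)).
\]
For representable $N$ it is an equivalence, since $\cP$ is split. Both sides turn colimits over weakly contractible categories into limits. A reduced $N$ is such a colimit of representables, because its category of elements has an initial object. So the map is always an equivalence.

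Now take $N\in\cA$. Tensor products of values of $N$ are reduced, and tensor products of values of $a$ have the form $y(I)$. Applying the previous paragraph to each factor in \eqref{eq:end}, we get
\[
\Map_\cO(\iota_!N\otimes a,a)\simeq\Map_\cO(\iota_!N,a)\times\Map_\cO(a,a).
\]
Thus restriction to $\iota_!N$ identifies \eqref{eq:center} with $\Map_\cO(N,\iota^*a)$, and $\iota^*a$ is reduced.

(2) By \cite[Theorems 5.3.1.14 and 5.3.1.30]{HA}, the functor \eqref{eq:center} on all of $\Alg_{\E_d}(\cR_\cP)$ is represented by the object $\mathfrak Z$ of endomorphisms of $a$ as an $\E_d$-$a$-module. Put $H=\iota^*\mathfrak Z$, so that $H(J)=\mathrm{HH}(J)$.

Evaluation at $\emptyset$ is symmetric monoidal, and its right adjoint forms constant presheaves. Let $H^\red$ be the fiber of the algebra map $H\to\mathrm{const}\,H(\emptyset)$ over the unit. The point is the initial $\E_d$-algebra in spaces, so $\Map_{\E_d}(N,H^\red)\simeq\Map_{\E_d}(N,H)$ for reduced $N$. Hence $Z_f=H^\red$.
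\end{proof}

Let $\cP$ be split. Taking $f=\mathrm{id}$ in (1) makes $M_\cP$ a $(\cP_1\otimes\E_1)$-$\cP_2$-bimodule, and $\iota_!M_\cP$ acts on the tautological $\cP_1$-algebra. Restricting this action along any $f$ gives a map $f^*M_\cP\to Z_f$, which is an equivalence by (1).

We apply this construction to the source. Put $\cO=\cS_1$ and $\cQ=\cS_2$, and let $\cC$ be presentably symmetric monoidal. Define
\[
\cB(\cC)=\Alg_\cQ(\cC)\times_{\Alg(\Alg_\cO(\cC))}\mathrm{LMod}(\Alg_\cO(\cC)),
\]
using the functor $B\mapsto B_!M_\cS$. An object is a $\cQ$-algebra $B$ together with a left $B_!M_\cS$-module in $\cO$-algebras. For an $\cS$-algebra $E$, we can apply $E_!$ to the action of $\iota_!M_\cS$. This defines a functor $\Psi\colon\Alg_\cS(\cC)\to\cB(\cC)$ over $\Alg_\cO(\cC)\times\Alg_\cQ(\cC)$.

\begin{proposition}\label{p:present}
If $\cS$ is split and relative, $\Psi$ is an equivalence.
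\end{proposition}

\begin{proof}
Both sides have conservative forgetful functors to the category of families $(Y_1,Y_2)$ of objects of $\cC$, indexed by the colors of the two kinds. Both sides have sifted colimits, and these functors preserve them. For $\cB(\cC)$ this uses that each value of $B_!M_\cS$ is a colimit of tensor products of values of $B$, so that it commutes with sifted colimits in $B$.

Both forgetful functors have left adjoints. The first is the free $\cS$-algebra functor $F$. The second is
\[
F'(Y_1,Y_2)=\bigl(B,\ B_!M_\cS\otimes\mathrm{Free}_\cO(Y_1)\bigr),\qquad B=\mathrm{Free}_\cQ(Y_2).
\]
By \cite[Corollary 4.7.3.16]{HA}, it suffices to show that the canonical map $F'\to\Psi F$ is an equivalence.

This map is compatible with colimit-preserving symmetric monoidal functors. We may therefore take $\cC$ to be the category of colored symmetric sequences, and $(Y_1,Y_2)$ its family of generators. Then $E=F(Y_1,Y_2)$ has values $\cS(-;c)$, and $E_!$ sends a right module to its underlying sequence. Since $\cS$ is relative, $B\to E|_\cQ$ is an equivalence.

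On the module part, at a color $c$ of the first kind, our map is a collection of maps
\[
\mu\colon\cS(J;c)\times\cS(I;c)\to\cS(I,J;c).
\]
They are restrictions of the action map $(\iota_!M_\cS)_c\otimes y(c)\to y(c)$. The action map is a map of right $\cS$-modules, so it commutes with forgetting inputs. Its restriction to the second factor is the identity. By Lemma~\ref{l:center}(1), its restriction to the first factor is the counit $\iota_!\iota^*y(c)\to y(c)$. Hence $\mu$ is a homotopy section of the map $\cS(I,J;c)\to\cS(J;c)\times\cS(I;c)$. That map is an equivalence, and so is $\mu$.
\end{proof}

Now take $\cC=\cR_\cP$. Since $y$ is fully faithful, Proposition~\ref{p:present} identifies the fiber over $(f,g)$ with the space of $g_!M_\cS$-module structures on $a$. By Lemma~\ref{l:center}, this is the space of algebra maps $g_!M_\cS\to Z_f$ in $\cA$. By adjunction it is the space of bimodule maps $M_\cS\to g^*Z_f$. The truncated statement follows by passing to $\cP^{(k)}$. This proves Theorem~\ref{A}.

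\begin{proof}[Proof of Corollary~\ref{B}]
Let $\cS=\E_{p,q}$ with $q\ge1$, so that $\cO\simeq\E_{p,q-1}$ and $\cQ\cong\E_{p+1,q-1}$. Regard the tautological $\cQ$-algebra $b$ in $\cR_\cQ$ as an associative algebra in $\cO$-algebras, using the product of cubes $\cO\otimes\E_1\to\cQ$.

An $\E_{0,1}$-algebra is in particular an associative algebra with a left module. So the product $\cO\otimes\E_{0,1}\to\cS$ gives an action of $\iota_!b$ on the tautological $\cO$-algebra. The induced algebra map $b\to M_\cS$ is composition with the unary operations $c\setminus\{q\}\to c$. It is an equivalence, by the description in terms of configuration spaces. Consequently $B\mapsto B_!M_\cS$ is the equivalence $\Alg_\cQ(\cC)\simeq\Alg(\Alg_\cO(\cC))$ given by \eqref{eq:add}.

By Proposition~\ref{p:present}, the fiber over $f$ is now the space of $\cQ$-algebras over $Z_f$ whose underlying family is $(y(c))_c$, with $c$ of the second kind. It maps to $\prod_c\Map(y(c),(Z_f)_c)$. The fiber of this map over a family of equivalences is contractible, since an algebra structure can be transported along equivalences in an essentially unique way. For $q=1$ this proves (i).

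For (ii), take $\cP=\E_{p',q}^{(k)}$, which is split. Then $\Map(y(c),(Z_f)_c)=\cP(c;c\cup\{q\})$ is contractible and consists of equivalences. So restriction to $\TT_k\Op^h(\E_{p,q-1},\E_{p',q-1})$ is an equivalence, and we conclude by induction on $q$.
\end{proof}

\section{Proof of Theorem~\ref{C}}

We identify both sides with a homotopy limit over a poset of boxes. Put $X=X_{p,q}$ and $m=p+q$.

\subsection{The operadic side}

A \emph{box} is a subset of $X$ that is a product of $m$ nonempty bounded intervals. Each interval must be of the form $(s,t)$ with $s,t\ne0$ or, in a direction $y_i$, of the form $[0,t)$. Boxes form a basis of $X$, closed under nonempty intersections. If a box does not contain the origin, neither does its closure.

Let $\cD$ be the operad whose colors are the boxes. It has one operation $(U_i)\to V$ if the $U_i$ are disjoint subsets of $V$, and none otherwise. Each box is affinely identified with a unique $\square_c$, and this gives a map $\cD\to\E_{p,q}$.

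Let $\eta\colon\E_{p,q}\to\cP$ be a map to a reduced operad. For a finite set $U$ of disjoint boxes in $V$, write $\cP(U;V)$ for the space of operations with the corresponding colors. It is based at the image of the inclusion.

Let $\cW$ be the poset of such pairs $(U,V)$ with $0\in V$. We set $(U,V)\le(U',V')$ if $V\subset V'$ and each member of $U'$ either lies in a member of $U$ or is disjoint from $V$. Composition with basepoints on both sides makes
\[
\Phi(U,V)=\cP(U;V)
\]
a covariant functor on $\cW$. Let $\cW_k\subset\cW$ be given by $|U|\le k$.

For $I\subset\{1,\dots,m\}$, let $\cD_I\subset\cD$ be the full suboperad of boxes whose $i$th side misses $0$ for every $i\in I$. The following proposition is proved in Section~\ref{s:cone}.

\begin{proposition}\label{p:cone}
There is an equivalence, natural in $\cP$,
\[
\holim_\cW\Phi\simeq\tfiber_{I\subset\{1,\dots,m\}}\End_{\cD_I}(\eta).
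\]
\end{proposition}

Write $I=I'\sqcup(p+K)$ with $I'\subset\{1,\dots,p\}$ and $K\subset\{1,\dots,q\}$. Recording the signs of the coordinates in $I'$ decomposes $\cD_I$ as a disjoint union of operads $\cD_{I,\epsilon}$, $\epsilon\in\{\pm\}^{I'}$. The next lemma adapts \cite[Section 5.4.5]{HA} to our basis; compare \cite{CC,CS}.

\begin{lemma}\label{l:loc}
Each functor $\lambda\colon\cD_{I,\epsilon}^\otimes\to(\E^K_{p,q})^\otimes$ is a localization.
\end{lemma}

\begin{proof}
We check the localization criterion for a chain $e_0\to\dots\to e_r$. For $r=0$, the category of lifts is a product of posets of boxes with a prescribed color $c$. Each of these is nonempty and directed.

For $r>0$, forgetting the lift of $e_0$ is a cocartesian fibration. By induction it suffices to show that its fibers are weakly contractible. The fiber at a lift $\bv$ of $e_1$ is a product. Each index of $e_0$ that is discarded in $e_1$ contributes a directed poset as before. Each box $V$ of $\bv$ contributes a homotopy fiber of a functor $Q\to\E_{p,q}(c_1,\dots,c_s;V)$, where $Q$ is the poset of tuples of disjoint boxes $U_i\subset V$ of colors $c_i$.

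The spaces $\E_{p,q}(c_i;U_i)$ are contractible, so on classifying spaces this functor is
\[
\hocolim_Q\prod_i\E_{p,q}(c_i;U_i)\to\E_{p,q}(c_1,\dots,c_s;V).
\]
Evaluation at the origins turns it into the map from $\hocolim_Q\prod_i(U_i\cap X^{c_i})$ to the corresponding configuration space of $V$. The tuples surrounding a given configuration form a nonempty poset closed under intersections. So the map is an equivalence by the Seifert--van Kampen theorem.
\end{proof}

Assume now that $\cP(c;c)\simeq*$ for all $c$. Let $\cP^K$ be the full suboperad on the colors disjoint from $K$. By Lemma~\ref{l:loc} and \eqref{eq:loops}, the cube in Proposition~\ref{p:cone} is
\[
(I',K)\mapsto\Map\bigl(\{\pm\}^{I'},\ \Omega\Op^h(\E^K_{p,q},\cP^K)\bigr),
\]
with diagonal maps in the first $p$ directions. The fiber of a diagonal $Y\to Y\times Y$ is $\Omega Y$. So each of these directions contributes one loop to the total fiber.

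To truncate, replace $\cP$ by a Reedy fibrant operad and let $\Phi^{(k)}$ be the functor attached to $\cP^{(k)}$. It agrees with $\Phi$ on $\cW_k$, and we claim that it is right Kan extended from $\cW_k$.

Fix $w=(U,V)$. The pairs $(U'',V)$, with $U''$ a subset of $U$ of size at most $k$, form a homotopy initial subposet of $\{w'\in\cW_k:w'\ge w\}$. Indeed, among those below a given $w'=(U',V')$ there is one with smallest $U''$: take the members of $U$ that contain a member of $U'$. The homotopy limit of $\Phi$ over this subposet is $\Phi^{(k)}(w)$, which proves the claim. We obtain
\begin{equation}\label{eq:alg}
\holim_{\cW_k}\Phi\simeq\holim_\cW\Phi^{(k)}\simeq\Omega^{p+1}\tfiber_K\TT_k\Op^h(\E^K_{p,q},\cP^K).
\end{equation}

\subsection{The geometric side}

Let $\cU$ be the poset of open subsets of $X$ with compact complement. An embedding is \emph{neat} if it pulls back each $y_i$ to $y_i$ times a positive smooth function. For $W\in\cU$, let $\Emb(W)$ be the space of neat embeddings $W\to X_{p',q}$. Let $\Gamma(W)$ be the space of fiberwise injective linear maps $TW\to\R^{p'+q}$ that pull back $dy_i$ to a positive multiple of $dy_i$ wherever $y_i=0$. In both cases we use the simplicial set of families that are standard outside a compact subset of $X$. Put
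\[
\Ebar(W)=\hofiber\bigl(\Emb(W)\to\Gamma(W)\bigr),
\]
so that $\Ebar(X)=\Ebar_{\mathrm c}(X_{p,q},X_{p',q})$.

A \emph{collar} is a member of $\cU$ that is diffeomorphic to $X\setminus\{0\}$ by a diffeomorphism preserving strata and equal to the identity near infinity. Let $\cU_k(W)$ consist of the subsets of $W$ that are disjoint unions of a collar and at most $k$ neatly embedded cubes $\square_c$. For $k=\infty$ any finite number of cubes is allowed. The tower of a contravariant functor $F$ is
\[
\TT_kF(W)=\holim_{\cU_k(W)}F;
\]
see \cite{W} and \cite[Section 9]{BW1}.

A \emph{$k$-cover} of $W$ is a poset-indexed diagram of subsets $W_s\subset W$ in $\cU$ with the following property. For every finite $A\subset W$ with $|A|\le k$, the poset $\{s:A\subset W_s\}$ is weakly contractible. For example, $\cU_k(W)$ is a $k$-cover. Call $F$ \emph{context-free} if it is simplicially functorial for all neat embeddings between members of $\cU$ that are the identity near infinity. The next argument is that of \cite{BW1}.

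\begin{lemma}\label{l:descent}
If $F$ is context-free and $(W_s)$ is a $k$-cover of $W$, then $\TT_kF(W)\simeq\holim_s\TT_kF(W_s)$. In particular this holds for $\Emb$ and $\Gamma$, and therefore for $\Ebar$.
\end{lemma}

\begin{proof}
Regard $\cU_k(X)$ as a simplicial category whose morphisms are the above embeddings. Let $h_W$ be the presheaf of embeddings into $W$. Push the collar towards infinity and take $1$-jets at the origins of the cubes. This shows that each value of $h_W$ is naturally equivalent to a frame bundle over a space of configurations of at most $k$ points in prescribed strata of $W$.

By the Seifert--van Kampen theorem, $\hocolim_sh_{W_s}\simeq h_W$. So the derived mapping space $\Map(h_W,F)$ turns $k$-covers into homotopy limits. By the Yoneda lemma it agrees with $F$ on $\cU_k(X)$. Using the cover $\cU_k(W)$, we see that it is $\TT_kF(W)$.
\end{proof}

For $(U,V)\in\cW_k$, put
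\[
W(U,V)=(X\setminus\overline V)\sqcup\textstyle\bigcup U\ \in\ \cU_k(X).
\]
These sets form a $k$-cover of $X$. Indeed, the poset of pairs with $A\subset W(U,V)$ is nonempty and directed: take $V$ large, and let $U$ consist of small boxes around the points of $A$. Hence
\begin{equation}\label{eq:geom}
\TT_k\Ebar(X)\simeq\holim_{\cW_k}\Ebar(W(U,V)).
\end{equation}

Take $\cP=\E_{p',q}$ and put $H=(-1,1)^{p'-p}$. A point of $\Phi(U,V)$ is an embedding $H\times\bigcup U\to H\times V$. Restrict it to $\{0\}\times\bigcup U$ and extend it by the standard inclusion on $X\setminus\overline V$. The derivative of the result is diagonal with positive entries, so a straight path joins it to the standard derivative. This defines a natural transformation
\[
\Phi(U,V)\to\Ebar(W(U,V)).
\]

Evaluation at the origins of the boxes in $U$ identifies the two sides with configuration spaces in prescribed strata of $H\times V$ and of $X_{p',q}$. Since $0\in V$, the inclusion $H\times V\subset X_{p',q}$ is an isotopy equivalence preserving strata. So the transformation is an equivalence. Theorem~\ref{C} now follows from \eqref{eq:alg} and \eqref{eq:geom}.

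\section{Proof of Theorem~\ref{D}}

Let $X=X_{m-1,1}$. Let $F$ be $\Emb$ or $\Ebar$, and let $F'$ be the corresponding functor for $\partial X=\R^{m-1}$ with target $\R^{n-1}$. Fix $e\in F'(\partial X)$, taking the basepoint if $F=\Ebar$. For $W\supset\partial X$, let $F_e(W)\subset F(W)$ consist of the elements that agree with $e\times\mathrm{id}$ near $\partial X$. Write $\TT_kF_e(X)$ for the usual tower with fixed boundary, formed in the interior of $X$.

The boundaries of the members of $\cU_k(W)$ form a $k$-cover of $\partial W$. By Lemma~\ref{l:descent}, restriction therefore induces a map $\TT_kF(W)\to\TT_kF'(\partial W)$.

\begin{lemma}\label{l:exact}
The homotopy fiber of $\TT_kF(X)\to\TT_kF'(\partial X)$ over $e$ is $\TT_kF_e(X)$, compatibly with the maps from $F_e(X)$.
\end{lemma}

\begin{proof}
Let $G_0(W)$ and $G(W)$ be the homotopy fibers over $e$ of $F(W)\to F'(\partial W)$ and of $\TT_kF(W)\to\TT_kF'(\partial W)$. By Lemma~\ref{l:descent}, $G$ turns $k$-covers into homotopy limits. In this proof, $U$ denotes a union of at most $k$ disjoint boxes in the interior of $X$, and $F(U)$ has no condition at infinity.

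First let $W=C\sqcup B\sqcup U$, where $C$ is a collar and $B$ is a finite disjoint union of boxes meeting $\partial X$. Boundary and interior points cannot collide, so restriction $G_0(W)\to F(U)$ is an equivalence. The sets $C\sqcup B'\sqcup U'$ obtained by keeping at most $k$ of the boxes form a $k$-cover by members of $\cU_k(X)$. Therefore
\[
G(W)\simeq\holim_{(B',U')}F(U')\simeq F(U),
\]
and $G_0(W)\to G(W)$ is an equivalence.

Next let $V=V_0\times(s,t)$ be a box with $0\in V_0$ and $s>0$. Let $W=(X\setminus\overline V)\sqcup U$ with $U\subset V$. Consider the pairs $(U',V')$ in the poset $\cW_k$ of $\partial X$ such that $\overline{V'}\subset V_0$. The sets
\[
\Bigl(X\setminus\bigl(\overline V\cup(\overline{V'}\times[0,s])\bigr)\Bigr)\ \sqcup\ \Bigl(\textstyle\bigcup U'\times[0,s)\Bigr)\ \sqcup\ U
\]
form a $k$-cover of $W$. To see this, apply the argument preceding \eqref{eq:geom} to the projection of $A\cap(V_0\times[0,s))$ to $V_0$.

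The first piece is a collar: its complement consists of two stacked closed boxes, which shrink to the origin. So these sets have the form already treated, and $G(W)\simeq F(U)$. Restriction $F_e(W)\to F(U)$ is also an equivalence, as one sees by shrinking $X\setminus\overline V$ into the fixed region. It follows that $F_e(W)\to G(W)$ is an equivalence.

Finally, the sets $W=(X\setminus\overline V)\sqcup U$ form a $k$-cover of $X$. Their intersections with the interior form a $k$-cover of the interior, by unions of a collar and at most $k$ cubes. Applying Lemma~\ref{l:descent} to both covers gives
\[
G(X)\simeq\holim G(W)\simeq\holim F_e(W)\simeq\TT_kF_e(X).\qedhere
\]
\end{proof}

By Remark~\ref{r:boundary} below, Theorem~\ref{C} identifies the restriction $\TT_k\Ebar(X)\to\TT_k\Ebar(\partial X)$ with $\Omega^m$ of the composite
\[
\hofiber(R_k)\to\TT_k\Op^h(\SC_m,\SC_n)\xrightarrow{\,L_k\,}\TT_k\Op^h(\E_{m-1},\E_{n-1}).
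\]
Since $L_k$ is an equivalence, Lemma~\ref{l:exact} identifies the two fiber sequences, and hence their connecting maps.

By \eqref{eq:add}, tensoring with $\SC_1$ gives a map $\sigma\colon\Op^h(\E_{m-1},\E_{n-1})\to\Op^h(\SC_m,\SC_n)$. Restricting to the two colors of $\SC_1$ shows that $L_\infty\sigma\simeq\mathrm{id}$ and $R_\infty\sigma\simeq-\otimes\E_1$. Thus $R_\infty L_\infty^{-1}\simeq-\otimes\E_1$.

Suppose that $n-m\ge3$. In this codimension the tower converges for embeddings with any prescribed boundary value \cite{GK,GW}. This applies to $\Emb(\partial X)$ and to every $\Emb_e(X)$. By isotopy extension and uniqueness of collars, the spaces $\Emb_e(X)$ are the homotopy fibers of $\Emb(X)\to\Emb(\partial X)$. Lemma~\ref{l:exact} now gives $\Emb(X)\simeq\TT_\infty\Emb(X)$. The functor $\Gamma$ is a space of sections, so $\Gamma\simeq\TT_k\Gamma$ for $k\ge1$. Therefore $\Ebar(X)\simeq\TT_\infty\Ebar(X)$, which finishes the proof.

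\section{Proof of Proposition~\ref{p:cone}}\label{s:cone}

An object of $\cD^\otimes$ is a finite family of boxes. A morphism $\alpha\colon\bu=(U_i)\to\bv=(V_j)$ is a partially defined map of index sets such that the $U_i$ with $\alpha(i)=j$ are disjoint subsets of $V_j$. Denote this set of boxes by $\alpha^{-1}j$. Put $\sT=\Tw(\cD^\otimes)$.

\smallskip
\emph{Step 1: the total fiber.} Define functors on $\sT$ by
\[
\Phi_I(\alpha)=\prod_{j:\,V_j\in\cD_I}\cP(\alpha^{-1}j;V_j).
\]
We claim that restriction $\holim_\sT\Phi_I\to\End_{\cD_I}(\eta)$ is an equivalence.

A box contained in a box of $\cD_I$ belongs to $\cD_I$. So the inclusion $\kappa\colon\cD_I^\otimes\to\cD^\otimes$ has a left adjoint $\rho$, which deletes the boxes not in $\cD_I$. By the end formula, $\holim_\sT\Phi_I$ is the space of transformations $\eta\to\eta\kappa\rho$ that agree on index sets with the unit of the adjunction. Since $\kappa^*$ is left adjoint to $\rho^*$, restriction is an equivalence $\Nat(\eta,\eta\kappa\rho)\simeq\Nat(\eta\kappa,\eta\kappa)$. The same holds for the underlying functors to pointed sets, where the unit corresponds to the identity. This proves the claim.

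Let $\Phi^0\subset\Phi_\emptyset$ be the subfunctor in which all factors with $0\notin V_j$ are at the basepoint. It maps to the basepoint of $\Phi_I$ for $I\ne\emptyset$, so it maps to $\tfiber_I\Phi_I$. This map is an objectwise equivalence. Indeed, a factor with $0\in V_j$ occurs only for $I=\emptyset$. If $0\notin V_j$, then $V_j\in\cD_{\{i\}}$ for some $i$, and the cube of that factor is constant in direction $i$. Thus
\[
\tfiber_I\End_{\cD_I}(\eta)\simeq\holim_\sT\Phi^0.
\]

\smallskip
\emph{Step 2: marking one box.} Let $\gamma\colon\bv\to\bv'$ be a morphism, and let $j'$ be an index with $0\in V'_{j'}$. At most one $j$ with $\gamma(j)=j'$ has $0\in V_j$. Call it $\gamma^*j'$, and put $\gamma^*j'=*$ if there is none. Put also $\gamma^*(*)=*$. This defines a presheaf of sets on $\sT$.

Let $\sT_+\to\sT$ be its category of elements. The objects are the pairs $(\alpha,j)$ with $0\in V_j$ or $j=*$. Define
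\[
\Phi_+(\alpha,j)=\cP(\alpha^{-1}j;V_j),\qquad\Phi_+(\alpha,*)=*,
\]
where the point maps to basepoints. Right Kan extension along the discrete fibration $\sT_+\to\sT$ takes products over fibers. So $\holim_\sT\Phi^0\simeq\holim_{\sT_+}\Phi_+$.

Let $\sT_\bullet\subset\sT_+$ be the full subcategory where $j\ne*$. We show that $\Phi_+$ is right Kan extended from $\sT_\bullet$. For $\alpha\colon\bu\to\bv$, the comma category $(\alpha,*)/\sT_\bullet$ is a product $(\cD^\otimes_{/\bu})^{\mathrm{op}}\times\mathsf K$. Here $\mathsf K$ consists of the pairs $(\gamma\colon\bv\to\bv',j')$ with $0\in V'_{j'}$ and $\gamma^*j'=*$. The first factor has the initial object $\mathrm{id}_\bu$.

The poset of boxes $V\ni0$ maps to $\mathsf K$: adjoin $V$ to the family $\bv$ and mark it. This functor is homotopy initial. Its comma category over $(\gamma,j')$ consists of the boxes $V$ with $0\in V\subset V'_{j'}$ that miss every $V_j$ with $\gamma(j)=j'$. The closures of these $V_j$ miss the origin, so this poset is nonempty. It is also closed under intersections, and hence contractible.

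On the resulting objects $\Phi_+$ takes the value $\cP(\emptyset;V)=*$. So the Kan extension at $(\alpha,*)$ is contractible, as required. We conclude that
\[
\holim_\sT\Phi^0\simeq\holim_{\sT_\bullet}\Phi_+.
\]

\smallskip
\emph{Step 3: forgetting the unmarked boxes.} On $\sT_\bullet$, the functor $\Phi_+$ is the pullback of $\Phi$ along
\[
\sT_\bullet\to\cW,\qquad(\alpha,j)\mapsto(\alpha^{-1}j,V_j).
\]
It remains to verify the localization criterion for this functor.

Fix a chain $(U_0,V_0)\le\dots\le(U_r,V_r)$ in $\cW$. A lift $(\bu,\bv)$ is a diagram
\[
\bu_r\to\dots\to\bu_0\to\bv_0\to\dots\to\bv_r
\]
with compatible marked boxes $V_t\in\bv_t$, such that the preimage of $V_t$ in $\bu_t$ is $U_t$.

Call an index of any of these families \emph{relevant} if it is sent to the marked index of $\bv_r$. The relevant boxes of each family are pairwise disjoint. The maps $\bu'_t\to\bu_t$ and $\bv_t\to\bv'_t$ in a morphism of lifts take relevant indices to relevant indices. For the former maps, note that $\bv_r$ and $\bv'_r$ have the same marked box $V_r$, so that no other index of $\bv_r$ can be sent to the marked one.

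For $t\ge1$, let $G_t$ be the set of members of $U_t$ that are disjoint from $V_{t-1}$. Put
\[
\bu^\circ_t=U_t\sqcup G_{t+1}\sqcup\dots\sqcup G_r,\qquad
\bv^\circ_t=\{V_t\}\sqcup G_{t+1}\sqcup\dots\sqcup G_r.
\]
These are families of disjoint boxes, and the inclusions make $(\bu^\circ,\bv^\circ)$ a lift.

Let $(\bu,\bv)$ be any lift. For $s\ge t$, the members of $U_s$ are relevant in $\bu_s$, so they map to relevant boxes of $\bu_t$ and of $\bv_t$. Thus each box of $\bu_t^\circ$ lies in exactly one relevant box of $\bu_t$, and each box of $\bv_t^\circ$ lies in exactly one relevant box of $\bv_t$. This defines morphisms $\bu_t^\circ\to\bu_t$ and $\bv_t^\circ\to\bv_t$. By uniqueness, they commute with the structure maps and with morphisms of lifts.

The boxes of $\bu^\circ_t$ that lie in $V_t$ are exactly those of $U_t$, so $(\bu^\circ,\bv)$ is again a lift. We obtain natural morphisms
\[
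(\bu,\bv)\longrightarrow(\bu^\circ,\bv)\longleftarrow(\bu^\circ,\bv^\circ).
\]
They connect the identity functor of the category of lifts to a constant functor, so this category is contractible. Hence $\holim_{\sT_\bullet}\Phi_+\simeq\holim_\cW\Phi$, and the proposition follows.\qed

\begin{remark}\label{r:boundary}
For $q=1$, the rule $U\mapsto U\times[0,1)$ maps the box operad of $\partial X$ to that of $X$, and it covers $\E_{m-1}\to\SC_m$. A box contains the origin exactly when its image does. So the rule induces compatible functors on $\sT$, $\sT_+$, $\sT_\bullet$ and $\cW_k$. It pulls back $\Phi_I$ to its boundary analogue if $m\notin I$, and to a point if $m\in I$.

All the equivalences above, and hence \eqref{eq:alg}, therefore commute with restriction to the boundary. So does the comparison with \eqref{eq:geom}, because the boundary of $W(U\times[0,1),V\times[0,1))$ is $W(U,V)$.
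\end{remark}

\end{document}
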